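# Higher Gauge Fields, Their Symmetries and Generalised Tangent Bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the local theories of higher gauge fields that are built from principal bundles by finitely many extensions with abelian differential cocycles, and we compute their derived symmetries. Every such theory is determined by a homotopy type together with a filtered Sullivan model. The $L_\infty$-algebra of symmetries of any field is the homotopy fibre of an explicit inclusion of $L_\infty$-algebras, so the moduli stack of fields is formally a period domain. For fields with connective structure this produces a generalised tangent bundle, together with a group stack integrating its higher derived brackets. Examples include higher Courant algebroids, heterotic Courant algebroids and the exceptional Leibniz algebroid of the C-field. In particular we prove the three conjectures of Bunk, Müller, Nuiten and Szabo on symmetries of higher $\mathrm U(1)$-bundles and string structures.

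## 1 Introduction

### 1.1 Towards generalised geometry from gauge fields

A principal bundle has an Atiyah algebroid. Its sections are the infinitesimal symmetries of the bundle, and its splittings are the connections. Hitchin found a counterpart for the $B$-field: a gerbe with connective structure determines an exact Courant algebroid [Hi]. Collier showed that the sections of this algebroid are again the infinitesimal symmetries [Co]; see also [FRS].

Supergravity uses many further generalised tangent bundles. Heterotic geometry uses $TM\oplus\operatorname{ad}P\oplus T^*M$ [Br, BH], and exceptional geometry uses $TM\oplus\wedge^2T^*M\oplus\wedge^5T^*M$ [Hu, Ba]. Their brackets are known to be derived brackets of vector fields on dg manifolds [Še, LRU]. These descriptions start from the fluxes. They do not differentiate the symmetry group of the quantised field, which is a cocycle in a possibly nonabelian differential cohomology theory [HS, FSS]. This leaves the following question.

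> *Which theories of higher gauge fields exist, and what are the infinitesimal symmetries of their fields?*

Bunk, Müller, Nuiten and Szabo [BMNS] developed a Lie differentiation for derived stacks and used it to construct the Atiyah $L_\infty$-algebroid of a principal $\infty$-bundle. An explicit simplicial approach is given in [BJ+]. Classifying stacks that involve differential forms lack the deformation theory required in [BMNS], so their moduli stacks have to be studied separately. This is begun in [BMNS, §6] for abelian fields, and leads to three conjectures in §6.5 there:

* **Conjecture I.** The symmetries of an $(n{-}1)$-gerbe with $(n{-}1)$-form connection form Zambon's $L_\infty$-algebra [Za] of a higher Courant algebroid.
* **Conjecture II.** This identification is compatible with the projection to the Atiyah $L_\infty$-algebra.
* **Conjecture III.** String structures with connective structure have a moduli stack with deformation theory. The linear splittings of their symmetry algebra are geometric string structures together with a symmetric 2-tensor.

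We answer the question above for all theories obtained by iterated abelian extensions, and we prove these conjectures.

### 1.2 Summary of main results

**Classification of local theories.** A *local theory* is a sheaf on the site of families of manifolds. Let $K$ be a compact connected Lie group. A theory is *nilpotent over $K$* if it arises from $\mathrm BK$ by repeatedly taking the fibre of a map to a Deligne complex. Nothing is assumed about the form of these maps.

**Theorem 1.1** (Theorem 2.6). *A theory that is nilpotent over $K$ is determined by its homotopy type and its filtered de Rham algebra, together with the comparison between the two. This algebra is equivalent to a finitely generated filtered Sullivan algebra over the invariant polynomials of $K$.*

Thus polynomial Bianchi identities and a flux quantisation law account for every such theory.

**Symmetries as a homotopy fibre.** Let $\xi$ be a field on $M$ in a theory given by such data, and let $\mathfrak{sym}(\xi)$ be the $L_\infty$-algebra of its derived symmetry group. From the Cartan calculus and the fluxes of $\xi$ we build an explicit $L_\infty$-algebra $\mathfrak g$. The filtration by form degree singles out a subalgebra $\mathfrak g^+$.

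**Theorem 1.2** (Proposition 3.1 and Theorem 3.3). *The moduli stack of fields on $M$ modulo diffeomorphisms has deformation theory, and*
$$\mathfrak{sym}(\xi)\simeq\operatorname{hofib}(\mathfrak g^+\longrightarrow\mathfrak g).$$

**Generalised tangent bundles.** A field has *connective structure* if it carries all its potentials except those of top degree.

**Theorem 1.3** (Theorem 4.1). *In a theory of fields with connective structure the Bianchi identities are at most quadratic. Every field $\xi$ determines a transitive Leibniz algebroid $E$. The algebra $\mathfrak{sym}(\xi)$ is given by higher derived brackets on a finite complex of sections of vector bundles ending in $\Gamma(E)$.*

**Theorem 1.4** (Theorems 5.1 and 5.2). *Conjectures I, II and III hold. Conjecture I extends to $p$-form connections for all $0\le p\le n-1$.*

**Remark 1.5 (Earlier ideas).** The definition of fields in Section 2.2 follows Hopkins–Singer [HS] and Fiorenza–Sati–Schreiber [FSS], with a variable filtration. Theorem 1.1 is modelled on Sullivan's theory [Su]. Its key lemma is a derived analogue, in families, of the computation of natural forms by Freed–Hopkins [FH]. Theorem 1.2 uses Cartan homotopies as Fiorenza–Manetti do for the Griffiths period map [FM2]. Conjecture I for $n=2$ is proved in [BMNS] using [Co]. Courant algebroids were attached to string bundles in [SXZ, TD], and their splittings were interpreted as enhanced connections in [TD]. The new point in Conjecture III is their identification with the derived symmetry algebra. ◁

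**Remark 1.6 (Scope).** We do not treat arbitrary higher structure groups. Forms charged under $K$ are excluded, and connections on the $K$-bundle enter only through splittings. The classification concerns sheaves on families, and we make no claim about sheaves on manifolds alone. ◁

### 1.3 Outline of the paper

Section 2 introduces local theories and classifies the nilpotent ones. Section 3 differentiates their moduli stacks. Section 4 constructs generalised tangent bundles and describes their splittings. Section 5 treats gerbes and string structures. Two longer proofs are deferred to Appendices A and B.

### 1.4 Notation and conventions

Complexes are cohomologically graded and real. We write $\mathrm{DK}$ for the Dold–Kan space of the non-positive truncation, and $\Omega_k$ for polynomial forms on the $k$-simplex. Limits, colimits and quotients are homotopical. The letter $R$ denotes a non-positively graded dg Artin algebra with maximal ideal $\mathfrak m$.

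For a Lie algebra $\mathfrak a$, let $C\mathfrak a$ be the acyclic dgla spanned by symbols $\iota_a$ of degree $-1$ and $L_a$ of degree $0$, linear in $a\in\mathfrak a$. It has $d\iota_a=L_a$ and the brackets of the Cartan calculus.

We use inf-manifolds and stacks with deformation theory (dt stacks) as in [BMNS], along with the following results.

* **(F1)** Dt stacks are closed under finite limits, under $\operatorname{Hom}(M,-)$, and under quotients of formally smooth $\infty$-groupoids. In particular they are closed under quotients by $\mathsf{Diff}(M)$. Examples are $\mathrm BK$, de Rham stacks, and the stacks $\Omega^q_v(M)$ of vertical forms [BMNS, §§2.5, 3.1].
* **(F2)** The $L_\infty$-algebra $\mathfrak h=T(*/Y)$ of a pointed dt stack $Y$ is characterised by the fact that the formal completion of $Y$ is $R\mapsto\mathrm{MC}_\bullet(\mathfrak m\otimes\mathfrak h)$. This correspondence between $L_\infty$-algebras and formal moduli problems is an equivalence [BMNS, §3 and Appendix A].
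* **(F3)** The $L_\infty$-algebra of $\operatorname{Hom}(M,\mathrm BK)/\mathsf{Diff}(M)$ at a bundle $P$ is the Lie algebra of $K$-invariant vector fields on $P$ [BMNS, §§3.1, 4.1].
* **(F4)** The homotopy fibre of an inclusion of dglas $\mathfrak h\subset\mathfrak g$ is modelled by higher derived brackets on $(\mathfrak g/\mathfrak h)[-1]$. For $\mathfrak h=\mathfrak g^{\ge0}$ these are Getzler's brackets [FM1, Ge; BMNS, §6.2].

## 2 Local theories and their filtered models

In this section we define a theory of gauge fields in two ways, first abstractly and then through a model. We then show that the second way produces every nilpotent theory.

### 2.1 Families and vertical forms

Let $\mathrm{Par}$ be the $\infty$-category of inf-manifolds that are locally of the form $N\times\operatorname{Spec}R$, with $N$ a manifold. The site $\mathrm{Fam}$ has as objects the projections $S\times U\to S$, with $S\in\mathrm{Par}$ and $U$ a manifold. We write them as $(S,U)$. Morphisms are commutative squares, and covers are open covers of $S\times U$ by products.

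**Definition 2.1.** A *local theory* is a sheaf of spaces $\mathcal F$ on $\mathrm{Fam}$. Its stack of fields on $M$ is $\mathcal F(M)=\mathcal F(-,M)$, with the induced action of $\mathsf{Diff}(M)$.

Let $\Omega(S,U)$ be the Hodge-completed derived de Rham algebra of $\mathcal O(S)\to\mathcal O(S\times U)$, with its filtration $F$ by form degree. It is computed from relative $C^\infty$-Kähler forms on a cofibrant model, and so it is functorial. For $S=N\times\operatorname{Spec}R$ it is $R$ tensored with the vertical forms on $N\times U$. For a local theory we set
$$\Omega(\mathcal F)=\lim_{(S,U)\to\mathcal F}\Omega(S,U).$$
This is a complete filtered cdga, and $\operatorname{gr}^q\Omega(\mathcal F)=\mathrm R\Gamma(\mathcal F,\Omega^q)[-q]$.

A smooth stack $X$ defines the theory $(S,U)\mapsto X(S\times U)$. A space $A$ defines the constant theory $(S,U)\mapsto\operatorname{Map}(|S\times U|,A)$. We write $\Pi$ for the left adjoint of the constant sheaf functor.

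For a finitely generated abelian group $\pi$, the *Deligne theory* of degree $n$ and weight $w$ is
$$\mathcal D(\pi,n,w)=\mathrm{DK}(F^w\Omega\otimes\pi[n])\times_{\mathrm{DK}(\Omega\otimes\pi[n])}K(\pi,n).$$
Thus $\mathcal D(\mathbb Z,n+1,p+1)$ classifies $(n{-}1)$-gerbes with vertical $p$-form connection.

**Definition 2.2.** A local theory is *nilpotent over $K$* if there is a finite tower $\mathcal F=\mathcal F_s\to\dots\to\mathcal F_0=\mathrm BK$ of the following form. Each $\mathcal F_j$ is the fibre of a map $\mathcal F_{j-1}\to\mathcal D(\pi,n+1,w)$, for some $\pi$, $n\ge2$ and $1\le w\le n$ depending on $j$.

### 2.2 Gauge types

Let $I$ be the algebra of invariant polynomials on the Lie algebra of $K$. A polynomial of degree $k$ is given cohomological degree $2k$ and weight $k$.

We model $\Omega(\mathrm BK)$ by Dupont's simplicial forms on the nerve $K^\bullet$, filtered by form degree along the manifolds $K^j$ [Du]. The Chern–Weil map of the canonical simplicial connection is a filtered map $I\to\Omega(\mathrm BK)$. It is a filtered quasi-isomorphism by Bott's theorem, which says that $H^j(K^\bullet,\Omega^q)$ is the weight $q$ part of $I$ for $j=q$ and is zero otherwise [Bo]. Through this map we identify $I$ with $C^*(\Pi\mathrm BK;\mathbb R)$.

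**Definition 2.3.** A *gauge type* $\mathfrak T$ over $K$ consists of:

1. a cdga $\mathcal S=I\otimes\Lambda(v_1,\dots,v_r)$, where $v_i$ has degree $n_i\ge2$ and weight $1\le w_i\le n_i$, and where $dv_i=P_i$ lies in $I\otimes\Lambda(v_1,\dots,v_{i-1})$ and has only monomials of weight at least $w_i$;
2. a space $A$ over $\Pi\mathrm BK$ and a map of $I$-algebras $\chi\colon\mathcal S\to C^*(A;\mathbb R)$.

The associated theory $\mathcal F_{\mathfrak T}$ assigns to $(S,U)$ the space of the following data:

* a $K$-bundle on $S\times U$, which makes $\Omega(S,U)$ a filtered $I$-algebra;
* a map of filtered $I$-algebras $H\colon\mathcal S\to\Omega(S,U)$, called the *flux*;
* a lift $\ell\colon|S\times U|\to A$ of the classifying map of the bundle;
* a homotopy of unfiltered $I$-algebra maps from $H$ to the composite
$$\mathcal S\xrightarrow{\ \chi\ }C^*(A;\mathbb R)\xrightarrow{\ \ell^*\ }C^*(|S\times U|;\mathbb R)\longrightarrow\Omega(S,U).\tag{2.1}$$

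The last map is induced by the unit of the sheaf of de Rham algebras. A gauge type is *connective* if $w_i=n_i-1$ for all $i$, and *full* if $w_i=n_i$ for all $i$.

For example, one closed generator with $A=K(\mathbb Z,n)$ gives $\mathcal D(\mathbb Z,n,w)$. The minimal model of $S^4$ with full weights gives differential cohomotopy in the sense of [FSS].

### 2.3 Classification of nilpotent theories

The main computation is the following lemma, which we prove in Appendix A.

**Lemma 2.4.** *Let $h$ be represented by $(S,U)$, and let $n\ge2$ and $1\le w\le n$. The flux of the universal field defines a map*
$$\Omega(S,U)\otimes\Lambda(v)\longrightarrow\Omega\big(h\times\mathcal D(\mathbb Z,n,w)\big),$$
*where $v$ has degree $n$ and weight $w$. This map is an equivalence on associated graded objects.*

From it we obtain a Hirsch lemma for differential cohomology.

**Proposition 2.5.** *Let $\mathcal B$ be any local theory, and let $n,w$ be as above. Let $\mathcal F$ be the fibre of a map $k\colon\mathcal B\to\mathcal D(\mathbb Z,n+1,w)$ with flux $\Phi$. Then*
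$$\big(\Omega(\mathcal B)\otimes\Lambda(v),\ dv=\Phi\big)\longrightarrow\Omega(\mathcal F)$$
*is an equivalence on associated graded objects.*

*Proof.* The map comes from the null-homotopy of $\Phi$ on $\mathcal F$, and it is natural in $(\mathcal B,k)$.

The $q$-th graded piece of the source is a finite extension of shifts of the complexes $\operatorname{gr}^{q-jw}\Omega(\mathcal B)$. It therefore sends colimits in $\mathcal B$ to limits. So does the target, because colimits of sheaves are stable under pullback.

Since $w\le n$, every section of $\mathcal D(\mathbb Z,n+1,w)$ is locally trivial. Hence $\mathcal B$ is the colimit of the Čech nerve of $\mathcal F\to\mathcal B$. On each term of this nerve $k$ is null, and each term is a colimit of representables. This reduces the claim to Lemma 2.4. ∎

**Theorem 2.6.** *Every local theory $\mathcal F$ that is nilpotent over $K$ is equivalent to $\mathcal F_{\mathfrak T}$ for a gauge type with the following properties:*

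1. *the flux $\mathcal S\to\Omega(\mathcal F)$ is a filtered equivalence;*
2. *the map $\Pi\mathcal F\to A$ is an equivalence;*
3. *the map $\chi$ is an equivalence.*

*In particular $\mathfrak T$ and $\mathcal F\to\mathrm BK$ determine each other up to equivalence.*

*Proof.* We argue by induction along the tower. For $\mathrm BK$ the statement is Bott's theorem.

Suppose that it holds for $\mathcal B=\mathcal F_{\mathfrak T}$, and let $\mathcal F$ be the fibre of $k\colon\mathcal B\to\mathcal D(\pi,n+1,w)$. By refining the tower we may assume that $\pi$ is $\mathbb Z$ or finite.

Let $\pi=\mathbb Z$. The map $k$ consists of a cocycle in $F^w\Omega(\mathcal B)$, a map $\mathcal B\to K(\mathbb Z,n+1)$, and a homotopy between their images in $\Omega(\mathcal B)$. By (1), the cocycle is represented by some $P\in F^w\mathcal S$. By (2), the map comes from some $\kappa\colon A\to K(\mathbb Z,n+1)$.

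By definition of $\mathcal F_{\mathfrak T}$, the flux is homotopic to the composite $\mathcal S\to C^*(A;\mathbb R)\to\Omega(\mathcal B)$. By (1) and (3), the second arrow is an equivalence. The homotopy therefore comes from a homotopy between $\chi(P)$ and the real cocycle of $\kappa$.

Set $\mathcal S'=(\mathcal S\otimes\Lambda(v),\,dv=P)$ and $A'=\operatorname{fib}(\kappa)$. The homotopy extends $\chi$ to a map $\chi'\colon\mathcal S'\to C^*(A';\mathbb R)$. Commuting the pullbacks in Definition 2.3 with the fibre of $k$ gives $\mathcal F\simeq\mathcal F_{\mathfrak T'}$.

Property (1) for $\mathfrak T'$ follows from Proposition 2.5. Here $\mathcal S'$ is complete because $F^q\mathcal S'$ lies in degrees $\ge q$. Property (3) is the classical Hirsch lemma for the principal fibration $A'\to A$.

For (2), the map $\mathcal F\to\mathcal B\times_AA'$ is a torsor under $\mathrm{DK}\big((\Omega/F^w)\otimes\pi[n-1]\big)$. It is locally trivial since $w\le n$. Multiplication by a real parameter contracts this sheaf of groups, so $\Pi$ sends the map to an equivalence. Finally, $\Pi$ commutes with base change along maps of constant sheaves, which gives $\Pi(\mathcal B\times_AA')\simeq A'$.

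If $\pi$ is finite, then $\mathcal D(\pi,n+1,w)=K(\pi,n+1)$. We keep $\mathcal S$ and replace $A$ by $A'$. Neither $\Omega(\mathcal B)$ nor $C^*(A;\mathbb R)$ changes, because $K(\pi,n)$ has the real cohomology of a point. ∎

## 3 Lie differentiation of moduli stacks

From now on $\mathfrak T$ is an arbitrary gauge type. We do not require $\chi$ to be an equivalence.

### 3.1 Deformation theory

Definition 2.3 makes sense for every inf-manifold $S$, so $\mathcal F_{\mathfrak T}(M)$ is a stack on the site of [BMNS].

**Proposition 3.1.** *The stacks $\mathcal F_{\mathfrak T}(M)$ and $\mathcal F_{\mathfrak T}(M)/\mathsf{Diff}(M)$ have deformation theory.*

*Proof.* We use (F1) throughout. The stack $S\mapsto\mathrm{DK}(\Omega^q(S,M)[j])$ is an iterated loop stack or classifying stack of the formally smooth abelian group $\Omega^q_v(M)$, so it is dt. By descending induction on $q$, the stack $\mathrm{DK}(F^q\Omega(-,M)[j])$ is dt as well.

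The algebra $I$ is polynomial. Adjoining generators one at a time exhibits the stacks of filtered, or unfiltered, maps from $I$ or $\mathcal S$ to $\Omega(-,M)$ as iterated fibres of maps to the stacks just considered. Hence they are dt.

A constant stack is its own de Rham stack. So $\operatorname{Hom}(M,A)$ and $\operatorname{Hom}(M,\Pi\mathrm BK)$ are dt, with zero tangent complex. The stack $\mathcal F_{\mathfrak T}(M)$ is a finite limit of all these stacks and $\operatorname{Hom}(M,\mathrm BK)$. ∎

For a field $\xi$ on $M$, let $\mathsf{Sym}(\xi)$ be the loop group of $\mathcal F_{\mathfrak T}(M)/\mathsf{Diff}(M)$ at $\xi$. Its $L_\infty$-algebra is
$$\mathfrak{sym}(\xi)=T\big(*/(\mathcal F_{\mathfrak T}(M)/\mathsf{Diff}(M))\big).$$

**Proposition 3.2.** *Suppose that $w_i\le n_i-1$ for all $i$. Then every $K$-bundle on $M$ with a lift $\ell\colon M\to A$ underlies a field, which is unique up to equivalence.*

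*Proof.* Construct the flux and the homotopy one generator at a time. At the $i$-th step the obstruction lies in $H^{n_i}(\Omega^{<w_i}(M))$, and the choices are acted on transitively by $H^{n_i-1}(\Omega^{<w_i}(M))$. Both groups vanish for degree reasons. ∎

### 3.2 The symmetry algebra

Fix a field $\xi$ on $M$ with underlying bundle $P$. Let $\mathfrak a$ be the Lie algebra of invariant vector fields on $P$. The simplicial manifold $Y=P\times K^\bullet$ maps to $M$ and to $K^\bullet$.

Let $W$ be the filtered algebra of simplicial forms on $Y$. By descent, $\Omega(M)\to W$ is a filtered quasi-isomorphism. If $K$ is trivial, then $W=\Omega(M)$.

The Lie algebra $\mathfrak a$ acts on $Y$ through the factor $P$. Hence $C\mathfrak a$ acts on $W$ by derivations that annihilate the image of $I$. Represent the flux of $\xi$ by elements $H_i\in F^{w_i}W^{n_i}$ with $dH_i=P_i(H)$. Introduce symbols $t_i$ of degree $1-n_i$, and set
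$$\mathfrak g=C\mathfrak a\oplus\bigoplus_iW\,t_i,\qquad\mathfrak g^+=\mathfrak a\oplus\bigoplus_iF^{w_i}W\,t_i.$$
Here $\mathfrak a\subset C\mathfrak a$ is the span of the $L_a$.

We give $\mathfrak g$ the $L_\infty$-structure whose Maurer–Cartan equation for $c+\sum\eta_it_i$, with coefficients in any nilpotent cdga, reads
$$dc+\tfrac12[c,c]=0,\qquad(d+c)(H_i+\eta_i)=P_i(H+\eta).\tag{3.1}$$
Its structure maps are those of $C\mathfrak a$, the differential of $W$, the action of $C\mathfrak a$ on $W$ and on $H$, and the Taylor coefficients of $-P$ at $H$. The weight condition on the $P_i$ makes $\mathfrak g^+$ a subalgebra.

**Theorem 3.3.** *There is an equivalence of $L_\infty$-algebras over $\mathfrak a$*
$$\mathfrak{sym}(\xi)\simeq\operatorname{hofib}(\mathfrak g^+\longrightarrow\mathfrak g).$$

*Proof.* By (F2) it suffices to compute the formal completion $\mathcal M$ of the moduli stack at $\xi$, as a functor of $R$.

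*Step 1: two formal groups.* For a dgla $\mathfrak h$ in non-positive degrees, consider the simplicial groups
$$G_{\mathfrak h}=\exp Z^0(\mathfrak m\otimes\mathfrak h\otimes\Omega_\bullet)\ \subset\ E_{\mathfrak h}=\exp(\mathfrak m\otimes\mathfrak h\otimes\Omega_\bullet)^0.$$
The second is contractible. Its gauge action on $0$ makes it a principal $G_{\mathfrak h}$-bundle over $\mathrm{MC}_\bullet(\mathfrak m\otimes\mathfrak h)$ [Hin, Be].

Put $G=G_{\mathfrak a}$ and $C=G_{C\mathfrak a}$. Then $C$ is contractible, since $C\mathfrak a$ is acyclic. Exponentiating vector fields defines an action of $G$ on $P\times\operatorname{Spec}R$. This gives a map from $\mathrm BG$ to the formal completion of $\operatorname{Hom}(M,\mathrm BK)/\mathsf{Diff}(M)$ at $P$. By (F3) it is an equivalence on tangent complexes, and hence an equivalence.

*Step 2: deformations over a fixed bundle.* Let $X$ be the simplicial set of $I$-algebra maps $\mathcal S\to R\otimes W\otimes\Omega_\bullet$ that reduce to $H$ modulo $\mathfrak m$. Let $X^+\subset X$ consist of the filtered maps. These compute the corresponding derived mapping spaces, because $\mathcal S$ is a filtered Sullivan algebra over $I$.

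The lift $\ell$ has no infinitesimal deformations. So the composite (2.1) defines a $G$-equivariant point $*\to X$, and Definition 2.3 gives
$$\mathcal M\simeq(X^+\times_X*)/G\simeq X^+/G\times_{X/G}\mathrm BG.$$

*Step 3: the Cartan homotopy.* The action of $G$ on $R\otimes W$ extends to an action of $C$, which does not preserve the filtration. So $C$ acts on $X$. We claim that the point $*\to X$ is even $C$-equivariant.

The operators $\iota_a$ and $L_a$ are local and annihilate forms pulled back from $K^\bullet$. Hence $C$ acts on the sheaf of cdgas $R\otimes\Omega_Y$, under the pullback of $\Omega_{K^\bullet}$, and it covers the identity of the underlying simplicial space.

The composite (2.1), including its compatibility with $I$, depends on $R$ only through the unit $\underline{\mathbb R}\to R\otimes\Omega_Y$ and its factorisation through that pullback. The constant sheaf $\underline{\mathbb R}$ is initial among sheaves of cdgas. These data are therefore equivariant, in an essentially unique way, for any group acting in this manner. This proves the claim.

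It follows that $\mathrm BG\to X/G$ is the base change of $\mathrm BC\to X/C$. Since $\mathrm BC\simeq*$, we obtain
$$\mathcal M\simeq X^+/G\times_{X/C}\mathrm BC\simeq\operatorname{fib}(X^+/G\longrightarrow X/C).$$

*Step 4: the two quotients.* An element $g\in E_{C\mathfrak a}$ acts on $R\otimes W\otimes\Omega_k$ by an automorphism of graded $I$-algebras. It conjugates $d$ into $d+c$, where $c=g\cdot0$.

So a $k$-simplex of $X/C=E_{C\mathfrak a}\times_CX$ is a Maurer–Cartan element $c$ together with an $I$-algebra map $\mathcal S\to(R\otimes W\otimes\Omega_k,\,d+c)$ lifting $H$. This is exactly a solution of (3.1). Thus $X/C\cong\mathrm{MC}_\bullet(\mathfrak m\otimes\mathfrak g)$.

In the same way $X^+/G\cong\mathrm{MC}_\bullet(\mathfrak m\otimes\mathfrak g^+)$ over $\mathrm BG$, and the map between the two is induced by the inclusion. ∎

**Remark 3.4.** The proof exhibits $\mathcal M$ as the formal homogeneous space $\exp\mathfrak g/\exp\mathfrak g^+$. As in a variation of Hodge structure, the de Rham algebra with its flux is rigid, and only the filtration moves. ◁

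## 4 Generalised tangent bundles and weak connections

We now specialise to connective gauge types. In this case the answer can be expressed through vector bundles on $M$.

**Theorem 4.1.** *Let $\mathfrak T$ be connective and let $\xi$ be a field on $M$.*

1. *Each $P_i$ is at most quadratic, where an invariant polynomial counts with its polynomial degree. In particular $\mathfrak g$ is a dgla.*
2. *There is a sub-dgla $\mathfrak s\subset\mathfrak g$ such that $\mathfrak{sym}(\xi)$ is equivalent to $\mathfrak s^{<0}[-1]$ with Getzler's brackets.*
3. *Each $\mathfrak s^k$ with $k<0$ is the module of sections of a vector bundle. In particular $\mathfrak s^{-1}=\Gamma(E)$, where $E$ is an iterated extension of $TP/K$ by the bundles $\wedge^{n_i-2}T^*M$. The bracket $u\circ u'=[du,u']$ makes $E$ a transitive Leibniz algebroid.*

*Proof.* A monomial of $P_i$ has degree $n_i+1$ and weight at least $n_i-1$. So its degree exceeds its weight by at most $2$. Each $v_j$ contributes $1$ to this difference, and an invariant polynomial of degree $k$ contributes $k$. This proves (1).

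Filter $\mathfrak g$ by
$$G^k\mathfrak g=(C\mathfrak a)^{\ge k}\oplus\bigoplus_iF^{k+w_i}W\,t_i.$$
This filtration is finite in each degree and is compatible with the differential and the bracket. Moreover $G^0\mathfrak g=\mathfrak g^+$. Since $t_i$ has degree $-w_i$, the space $G^k\mathfrak g$ lies in degrees $\ge k$. Set
$$\mathfrak s^k=\{x\in G^k\mathfrak g^k: dx\in G^{k+1}\mathfrak g\}=H^k(\operatorname{gr}^k\mathfrak g).$$
These spaces form a sub-dgla.

The complex $\operatorname{gr}^qW$ resolves $\Omega^q(M)[-q]$. Hence $\operatorname{gr}^k\mathfrak g$ has cohomology only in degree $k$, and $\mathfrak s^k$ is an iterated extension of $(C\mathfrak a)^k$ by the spaces $\Omega^{k+w_i}(M)$. It follows that $\mathfrak s\to\mathfrak g$ and $\mathfrak s^{\ge0}\to\mathfrak g^+$ are quasi-isomorphisms. Now (2) follows from Theorem 3.3 and (F4).

For $k<0$ the differential of $\operatorname{gr}^k\mathfrak g$ is $C^\infty(M)$-linear. So these extensions are extensions of finitely generated projective modules. The Leibniz identity holds for any derived bracket. If $u$ covers $a\in\mathfrak a$, then $[du,-]$ is $L_a$ plus a $C^\infty(M)$-linear operator, which gives the anchor identity. ∎

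**Example 4.2 (The C-field).** Let $K$ be trivial and $A=S^4$, with $dv_4=0$ and $dv_7=-\frac12v_4^2$, and with weights $3$ and $6$. By Proposition 3.2, every cohomotopy class $M\to S^4$ determines a field $\xi$ up to equivalence. Denote its fluxes by $G_4$ and $G_7$. Then
$$E=TM\oplus\wedge^2T^*M\oplus\wedge^5T^*M.$$
In $\mathfrak g$ we have $[t_4,t_4]=t_7$ and $d(\iota_X+\alpha t_4+\beta t_7)=L_X+\hat\alpha t_4+\hat\beta t_7$, where
$$\hat\alpha=d\alpha+\iota_XG_4,\qquad\hat\beta=d\beta+\iota_XG_7+G_4\wedge\alpha.$$
Therefore
$$(X,\alpha,\beta)\circ(X',\alpha',\beta')=\big([X,X'],\ L_X\alpha'-\iota_{X'}\hat\alpha,\ L_X\beta'-\iota_{X'}\hat\beta+\hat\alpha\wedge\alpha'\big).$$
This is the flux-twisted exceptional bracket of [Ba], which underlies $E_{d(d)}$ generalised geometry in dimensions $d\le6$. The group stack $\mathsf{Sym}(\xi)$ integrates its full $L_\infty$-algebra. ◁

Following [BMNS, §6.5], a *weak connection* on $\xi$ is a $C^\infty(M)$-linear splitting of the anchor $E\to TM$. Let $\mathsf H_k\subset T^*M\otimes\wedge^kT^*M$ be the kernel of total antisymmetrisation. Thus $\mathsf H_0=0$ and $\mathsf H_1=\operatorname{Sym}^2T^*M$.

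**Proposition 4.3.** *Let $K$ be trivial and $\mathfrak T$ connective. Weak connections on $\xi$ correspond bijectively to refinements of $\xi$ to a field of full weights, together with sections $\kappa_i\in\Gamma(\mathsf H_{n_i-2})$.*

*Proof.* Let $\mathfrak l=\bigoplus_i\Omega(M)t_i$ be the nilpotent dgla whose Maurer–Cartan equation is $dH_i=P_i(H)$. The refinements of $\xi$ form the fibre over $H$ of
$$\mathrm{MC}_\bullet(\mathfrak l^{\ge1})\longrightarrow\mathrm{MC}_\bullet(\mathfrak l^{\ge0}).$$
The source is the set of Maurer–Cartan elements. The target is equivalent to the action groupoid of $\exp\mathfrak l^0$ on this set [Hin]. So the fibre is the set of elements $B=\sum B_it_i$ of $\mathfrak l^0$.

To $(B,\kappa)$ we assign the splitting
$$X\longmapsto e^{\operatorname{ad}B}\Big(\iota_X+\sum_i\kappa_i(X)t_i\Big).$$
Its $t_i$-component is $-\iota_XB_i+\kappa_i(X)$, plus terms involving only $B_j$ and $\kappa_j$ with $j<i$. Since $T^*M\otimes\wedge^kT^*M=\wedge^{k+1}T^*M\oplus\mathsf H_k$, induction on $i$ shows that every splitting arises exactly once. ∎

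## 5 Higher $\mathrm U(1)$-bundles and string structures

### 5.1 Higher Courant algebroids

Let $n\ge2$, and let $(g,\mathcal A)$ be a Čech–Deligne cocycle for an $(n{-}1)$-gerbe with connection of curvature $H$. For $0\le p\le n-1$, two $L_\infty$-algebras over the Lie algebra $\mathfrak X$ of vector fields on $M$ are defined in [BMNS, §§6.3, 6.5].

The first is a Čech model $\mathfrak{sym}^{\le p}(g,\mathcal A)$ for the symmetries of the underlying gerbe with $p$-form connection. The second is a derived bracket algebra $\mathrm{Cour}^{\le p}_{n-1}(H)$. It is Zambon's algebra for $p=n-1$, and the Atiyah $L_\infty$-algebra $\mathrm{At}_{n-1}(H)$ for $p=0$.

**Theorem 5.1.** *There are equivalences over $\mathfrak X$*
$$\mathrm{Cour}^{\le p}_{n-1}(H)\simeq\mathfrak{sym}^{\le p}(g,\mathcal A),\qquad0\le p\le n-1.$$
*They are determined by $(g,\mathcal A)$, and they commute up to homotopy with the projections that lower $p$. For $p=0$ the equivalence is the strictification $\Phi_{g,\mathcal A}$ of [BMNS, §5.1]. Hence Conjectures I and II hold.*

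The existence of these equivalences is Theorem 3.3 for $\mathcal D(\mathbb Z,n+1,p+1)$. To recognise $\Phi_{g,\mathcal A}$ we need explicit formulas, which we give in Appendix B.

### 5.2 Heterotic Courant algebroids

Let $K$ be simple and simply connected. Let $\langle\,,\rangle\in I$ represent a generator of $H^4(\Pi\mathrm BK;\mathbb Z)$. By Bott's theorem, $H^3$ and $H^4$ of $\mathrm BK$ with coefficients in $\Omega^{\le1}$ vanish. So the generator lifts to a map $\mathrm BK\to\mathcal D(\mathbb Z,4,2)$, uniquely up to homotopy. This is the Chern–Simons 2-gerbe with its connective structure.

Let $\mathcal F$ be the fibre of this map. It has the connective gauge type with one generator $v$ of degree $3$ and $dv=\langle\,,\rangle$. We read the stacks of vertical families in Conjecture III as
$$\operatorname{Hom}_v(M,\mathrm B^2\mathrm B_\nabla\mathrm U(1))=\mathcal D(\mathbb Z,4,2)(M),\qquad\operatorname{Hom}_v(M,\mathrm{BString}_{\mathrm{CS}}(K))=\mathcal F(M).$$

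**Theorem 5.2.** *Conjecture III holds. More precisely:*

1. *The quotients of both stacks by $\mathsf{Diff}(M)$ have deformation theory.*
2. *A $K$-bundle $P$ lifts to a point $\xi$ of $\mathcal F(M)$ if and only if it has a string structure.*
3. *The algebra $\mathfrak{sym}(\xi)$ is the Lie 2-algebra of a Courant algebroid $E\cong TM\oplus\operatorname{ad}P\oplus T^*M$. Weak connections on $\xi$ correspond bijectively to geometric string structures on $P$ refining $\xi$, together with a symmetric 2-tensor on $M$.*

*Proof.* Part (1) is Proposition 3.1. Part (2) follows from Proposition 3.2, applied with weight $2$ for $\mathcal F$ and with weight $1$ for string structures.

For (3), the coefficients $W$ enter $\mathfrak g$ only as a filtered $C\mathfrak a$-module. Integrating over simplices, we may replace $W$ by the total complex of $\Omega(P\times K^\bullet)$. Its differential on $q$-forms is $D=d+(-1)^q\delta$.

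For a connection $\theta$ with curvature $F$, let $\mathrm{CS}(\theta)$ be its Chern–Simons form, and put $\omega_\theta=\langle\theta\wedge dk\,k^{-1}\rangle\in\Omega^2(P\times K)$. The transformation law of $\mathrm{CS}(\theta)$ says that
$$D\big(\mathrm{CS}(\theta),\omega_\theta\big)=\langle F\wedge F\rangle-\Phi.$$
Here $\Phi$ is the Bott–Shulman cocycle of $\langle\,,\rangle$, pulled back from $K^\bullet$.

The flux of $\xi$ is an element $h\in\Omega^3(P)\oplus\Omega^2(P\times K)$ with $Dh=\Phi$. The complexes $(\Omega^q(P\times K^\bullet),\delta)$ resolve $\Omega^q(M)$. So after adding a coboundary we may assume that
$$h=(\mathbf H,-\omega_\theta),\qquad\mathbf H=H-\mathrm{CS}(\theta),$$
where $H\in\Omega^3(M)$ and $dH=\langle F\wedge F\rangle$.

For $\alpha\in\Omega^1(P)$ we have $d(\iota_a+\alpha)=L_a+\iota_ah+D\alpha$. Hence
$$\Gamma(E)=\{(a,\alpha)\in\mathfrak a\times\Omega^1(P):\delta\alpha=-\iota_a\omega_\theta\}.$$
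The solutions are $\alpha=\zeta-\langle\theta(a),\theta\rangle$ with $\zeta\in\Omega^1(M)$. Write $X$ for the image of $a$ in $\mathfrak X$, and put $s=\theta(a)$. The bracket of $\mathfrak s$ and the derived bracket become
$$[u,u']=\iota_a\alpha'+\iota_{a'}\alpha=\zeta'(X)+\zeta(X')-2\langle s,s'\rangle,$$
$$u\circ u'=\big([a,a'],\ L_a\alpha'-\iota_{a'}(d\alpha+\iota_a\mathbf H)\big).$$
The first is a nondegenerate pairing. The second is the $\mathbf H$-twisted Dorfman bracket on $P$. So $E$ is the heterotic Courant algebroid, in its presentation by reduction from $P$ [BH]. By Theorem 4.1, $\mathfrak{sym}(\xi)$ is the complex $C^\infty(M)\to\Gamma(E)$ with Getzler's brackets. This is the Lie 2-algebra of $E$ [Ge].

A connection $\theta'$ equips the Chern–Simons 2-gerbe with the connection $(\mathrm{CS}(\theta'),\omega_{\theta'})$. A geometric string structure is a trivialisation with compatible connection [Wa]. Refining $\xi$ to one therefore means choosing $\theta'$ and $B\in\Omega^2(P)$ such that
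$$h+DB=\big(H'-\mathrm{CS}(\theta'),-\omega_{\theta'}\big)$$
for some $H'\in\Omega^3(M)$. This is equivalent to $\delta B=\omega_\theta-\omega_{\theta'}$. For fixed $\theta'$, the solutions form a torsor under $\Omega^2(M)$.

To $(\theta',B)$ we assign the splitting $X\mapsto(\tilde X,-\iota_{\tilde X}B)$, where $\tilde X$ is the $\theta'$-horizontal lift. It takes values in $E$ because $\iota_{\tilde X}\omega_{\theta'}=0$, and it is isotropic. The isotropic splittings covering $\theta'$ also form a torsor under $\Omega^2(M)$. The assignment is equivariant, and hence bijective.

Finally, any splitting $\sigma$ is uniquely the sum of an isotropic splitting and a symmetric tensor $\gamma\colon TM\to T^*M$. The tensor is $\gamma(X,X')=\frac12[\sigma X,\sigma X']$. ∎

## Appendix A. Proof of Lemma 2.4

Put $\mathcal D=\mathcal D(\mathbb Z,n,w)$ and $\mathcal F=h\times\mathcal D$, and fix $q\ge0$. A $q$-form is determined by its values on infinitesimal $q$-cubes. We use this to exhibit $\mathrm R\Gamma(\mathcal F,\Omega^q)$ as a retract of the functions on a finite-dimensional stack.

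*Step 1: infinitesimal cubes.* Let $B\to C$ be a map of dg $C^\infty$-rings. Consider the $C$-algebra $J=\bigoplus_{T\subset\{1,\dots,q\}}J_T$ generated by symbols $\partial_Tc\in J_T$, with $\partial_\emptyset c=c$, subject to two conditions:

* the map $c\mapsto\sum_T(\partial_Tc)\,x^T$ is a homomorphism of dg $C^\infty$-rings under $B$ into $J\otimes\mathbb R[x_1,\dots,x_q]/(x_j^2)$;
* $J_TJ_{T'}=0$ whenever $T\cap T'\neq\emptyset$.

Suppose $B\to C$ is a cofibration. Then $J_T$ has a finite filtration whose quotients are sums of tensor powers of $\Omega^1_{C/B}$. There is one summand for each partition of $T$, with one tensor factor for each block. So $J$ preserves weak equivalences between cofibrant models, and it defines a functor $\tau\colon\mathrm{Fam}\to\mathrm{Par}$. The object $\tau(S,U)$ is a nilpotent thickening of $S\times U$.

Let $\mathbb D=\operatorname{Spec}\mathbb R[\epsilon_1,\dots,\epsilon_q]/(\epsilon_j^2)$, and define $\rho\colon\mathrm{Par}\to\mathrm{Fam}$ by $\rho(S')=(S'\times\mathbb D,\mathbb R^q)$. The formula $c\mapsto\sum_T(\partial_Tc)\,\epsilon^Tx^T$ gives a natural transformation $e\colon\rho\tau\to\mathrm{id}$.

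Let $a\colon\Omega^q\circ\rho\to\mathcal O$ take the coefficient of $\epsilon_1\cdots\epsilon_q\,dx_1\cdots dx_q$ at $x=0$. Then
$$a\,e^*(f\,dg_1\cdots dg_q)=f\det(\partial_jg_i).$$
This identifies $\Omega^q$ with the sign-isotypic part of $J_{\{1,\dots,q\}}$ for the symmetric group $\Sigma_q$. Indeed, if a partition has a block with two or more elements, a transposition within that block acts trivially on its summand. Such partitions therefore contribute nothing.

Projection onto this part is a natural map $b\colon\mathcal O\circ\tau\to\Omega^q$ with $b\,a\,e^*=\mathrm{id}$. All these maps and identities are strict on cofibrant models.

*Step 2: fields on a cube.* Let $\Omega^\flat=\Omega(\mathbb R^q)/(x_j^2,\,x_j\,dx_j)$. It has a basis $x^Tdx^{T'}$ with $T\cap T'=\emptyset$, and it is graded by the subset $T\cup T'$. Each summand $\Omega^\flat_T$ with $T\ne\emptyset$ is acyclic. Pullback along $e$ factors through filtered algebra maps
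$$\Omega(S,U)\xrightarrow{\ j\ }\bigoplus_TJ_T\otimes\Omega^\flat_T\subset J\otimes\Omega^\flat\xrightarrow{\ m\ }\Omega(\rho\tau(S,U)),$$
where $m$ substitutes $\epsilon_jx_j$ for $x_j$.

Define a sheaf $\mathcal D^\flat$ on $\mathrm{Par}$ by the formula for $\mathcal D$, with $\Omega$ replaced by $\mathcal O\otimes\Omega^\flat$. Let $Z$ be the finite-dimensional space of closed $w$-forms in $\Omega^\flat$. We have $\Omega^\flat\simeq\mathbb R$ and $F^w\Omega^\flat\simeq Z[-w]$, and the map from the second to the first is null because $w\ge1$. Hence
$$\mathcal D^\flat\simeq\mathrm B^{n-1}\mathrm U(1)\times\mathrm B^{n-w}Z.$$

On $F^w$, the coefficients of $j$ lie in the nilpotent ideal $\bigoplus_{T\neq\emptyset}J_T$. So $j$ factors naturally through the formal completion $\widehat Z$ of $Z$ at $0$. Put
$$\mathcal G=\tau(S,U)\times\mathrm B^{n-1}\mathrm U(1)\times\mathrm B^{n-w}\widehat Z.$$
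We obtain maps $j\colon\mathcal F\to\mathcal G\circ\tau$ and $m\colon\mathcal G\to\mathcal F\circ\rho$ whose composite is $e^*$. Together with $a$ and $b$ they induce
$$\mathrm R\Gamma(\mathcal F,\Omega^q)\xrightarrow{\ \beta\ }\mathrm R\Gamma(\mathcal G,\mathcal O)\xrightarrow{\ \gamma\ }\mathrm R\Gamma(\mathcal F,\Omega^q),\qquad\gamma\beta\simeq\mathrm{id}.$$

*Step 3: functions on $\mathcal G$.* For any $S'\in\mathrm{Par}$, Haar integration contracts the cosimplicial algebra $\mathcal O(S'\times\mathrm U(1)^\bullet)$ onto $\mathcal O(S')$. Iterating the bar construction shows that the factor $\mathrm B^{n-1}\mathrm U(1)$ does not contribute.

The stack $\widehat Z$ is the colimit of the infinitesimal neighbourhoods of $0$ [BMNS, §4.4], so its functions are formal power series. The bar construction and the Eilenberg–Zilber theorem now give
$$\mathrm R\Gamma(\mathcal G,\mathcal O)\simeq\prod_{k\ge0}J\otimes\operatorname{Sym}^k\big(Z^*[w-n]\big).\tag{A.1}$$

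*Step 4: the multilinear alternating part.* The group $(\mathbb R^\times)^q\rtimes\Sigma_q$ acts on the cube. The map $j$ is equivariant, and $b$ transforms by the determinant. Hence, on cohomology, $\gamma$ transforms by the determinant too.

Scale the $q$ coordinates by distinct primes. This operator, minus the product of the primes, is invertible on the product of all summands of (A.1) of multiweight different from $(1,\dots,1)$. So on cohomology $\gamma$ factors through the projection $\mathrm{pr}$ onto the sign-isotypic part $N_q$ of multiweight $(1,\dots,1)$. In particular $\mathrm{pr}\circ\beta$ is injective on cohomology.

It remains to compute $N_q$. The $w$-forms in $\Omega^\flat_T$ contain the sign representation of the permutations of $T$ only if $|T|=w$ or $|T|=w+1$. In the second case it is spanned by the contraction of $dx^T$ with the Euler field, which is not closed. So the only contribution of $Z$ comes from the forms $dx^T$ with $|T|=w$.

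The functor that sends a symmetric sequence $(V_q)$ to $\bigoplus_q(V_q\otimes\mathrm{sgn})^{\Sigma_q}[-q]$ is symmetric monoidal. Applying it to the multilinear parts of (A.1), for all $q$ at once, gives
$$\bigoplus_qN_q[-q]\cong\operatorname{gr}\Omega(S,U)\otimes\Lambda(v),$$
with $v$ of weight $w$ and degree $(n-w)+w=n$.

By construction, $\beta$ sends the flux of the universal field to the coefficient of $dx_1\cdots dx_w$. It sends a wedge product to the signed shuffle product of the images. So the map of the lemma, followed by $\mathrm{pr}\circ\beta$, is this isomorphism. As $\mathrm{pr}\circ\beta$ is injective on cohomology, the map of the lemma is an equivalence on each graded piece. ∎

## Appendix B. Proof of Theorem 5.1

We use the Koszul sign rule throughout. The conventions of [BMNS] differ from ours by changing the signs of $H$ and of homogeneous components.

Let $Q$ be a dg $\mathfrak X$-module. Let $z$ be a Chevalley–Eilenberg cocycle with values in $Q$, of total degree $2$ and without constant term. We write $\mathfrak X\ltimes_zQ$ for the corresponding abelian extension. A module map $f$ and a cochain $y$ without constant term satisfying $f(z)-z'=\partial y$ determine an $\infty$-morphism $\mathfrak X\ltimes_zQ\rightsquigarrow\mathfrak X\ltimes_{z'}Q'$. Its components are $f$ and $y$. The same holds for $L_\infty$-modules.

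Suppose that $C\mathfrak X$ acts on $Q$. The cochains $\operatorname{Hom}(\wedge\mathfrak X,Q)$ then carry the differential $\partial_0$ for the trivial action, and the differential $\partial=\partial_0+L$ for the given one. Let $\iota$ be the degree $0$ operator that contracts with one additional argument. Cartan's formulas amount to Kalkman's identity [Ka]
$$e^{\iota}\,\partial_0\,e^{-\iota}=\partial.$$

*Step 1: the Čech model.* Let $\check C$ be the Čech–de Rham complex of the cover, with total differential $D$. Regard $\mathcal A=(\log g,A^{(1)},\dots,A^{(n)})$ as an element of $\check C$ of degree $n$. Then $D\mathcal A=H+c$ with $c$ locally constant.

By its definition, $\mathfrak{sym}^{\le p}(g,\mathcal A)$ is a quasi-isomorphic truncation of $\mathfrak X\ltimes_{L\mathcal A}\check C^{\le p}[n-1]$. Put $y=(e^\iota-1)\mathcal A$ and $z=(e^\iota-1)H$. Kalkman's identity gives $\partial y=z-L\mathcal A$. We obtain an equivalence
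$$\Phi^{p}\colon\ \mathfrak b^p:=\mathfrak X\ltimes_z\Omega^{\le p}(M)[n-1]\ \rightsquigarrow\ \mathfrak{sym}^{\le p}(g,\mathcal A).$$
It does not depend on the branch of the logarithm.

For $p=0$, the only component of $z$ is $\pm H(X_1,\dots,X_{n+1})$, and the components of $y$ are $\pm A^{(k)}(X_1,\dots,X_k)$. So $\mathfrak b^0=\mathrm{At}_{n-1}(H)$, and $\Phi^0$ is the morphism $\Phi_{g,\mathcal A}$ of [BMNS, Appendix C].

*Step 2: the path model.* Let $\mathfrak g^+\subset\mathfrak g$ be the dglas of Section 3.2 for $\mathcal D(\mathbb Z,n+1,p+1)$. Put
$$\mathfrak e^p=\{x\in\mathfrak g[t,dt]:x(0)=0,\ x(1)\in\mathfrak g^+\}.$$
The algebra $\mathrm{Cour}^{\le p}_{n-1}(H)$ is defined by homotopy transfer from the same path dgla, formed with all derivations of $\Omega(M)$ in place of $C\mathfrak X$. The inclusion of $C\mathfrak X$ does not change $\mathfrak g/\mathfrak g^+$ and commutes with the contractions used there. So $\mathrm{Cour}^{\le p}_{n-1}(H)$ is also the transfer of $\mathfrak e^p$. The projections that lower $p$ are by definition induced by the inclusions $\mathfrak e^p\subset\mathfrak e^{p-1}$.

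The dgla $\mathfrak e^p$ is an abelian extension of
$$\mathfrak p=\{u\in C\mathfrak X[t,dt]:u(0)=0,\ u(1)\in\mathfrak X\}$$
by the module
$$Q^p=\{\omega\in\Omega(M)[t,dt][n]:\omega(0)=0,\ \omega(1)\in F^{p+1}\},$$
with cocycle $u\mapsto uH$. Evaluation at $t=1$ is a quasi-isomorphism $\mathfrak p\to\mathfrak X$.

Define $\sigma$ by
$$e^{t\iota}(\partial_0+d_t)e^{-t\iota}=\partial_0+d_t+\sigma.$$
It is a Maurer–Cartan element with $\sigma(0)=0$ and $\sigma(1)=L$. It is therefore an $\infty$-section $\mathfrak X\rightsquigarrow\mathfrak p$. Pulling back gives an equivalence $\sigma^*\mathfrak e^p\rightsquigarrow\mathfrak e^p$, where $\sigma^*\mathfrak e^p=\mathfrak X\ltimes_{\sigma H}Q^p$.

Now set
$$f(\omega)=-e^\iota\int_0^1e^{-t\iota}\omega\pmod{F^{p+1}}.$$
By Stokes' theorem and the boundary conditions, this is a map of $L_\infty$-modules $Q^p\rights$ $\Omega^{\le p}(M)[n-1]$. Its linear part $-\int_0^1$ is a quasi-isomorphism.

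Since $\partial_0H=0$, we have $e^{-t\iota}\sigma H=(\partial_0+d_t)e^{-t\iota}H$. Therefore
$$f(\sigma H)=-e^\iota\big(e^{-\iota}H-H\big)=z.$$
We have constructed a chain of equivalences over $\mathfrak X$,
$$\mathrm{Cour}^{\le p}_{n-1}(H)\ \longleftarrow\ \mathfrak e^p\ \longleftarrow\ \sigma^*\mathfrak e^p\ \longrightarrow\ \mathfrak b^p\ \longrightarrow\ \mathfrak{sym}^{\le p}(g,\mathcal A).\tag{B.1}$$
The last three commute strictly with lowering $p$. The first commutes with it up to homotopy, by the definition of the projections.

*Step 3: the case $p=0$.* Here both $\mathrm{Cour}^{\le0}_{n-1}(H)$ and $\mathfrak b^0$ are equal to $\mathrm{At}_{n-1}(H)=\mathfrak X\oplus C^\infty(M)[n-1]$. The linear part of the equivalence between them in (B.1) is the standard identification. For degree reasons, its only other possible component is a map $\wedge^n\mathfrak X\to C^\infty(M)$. We show that this component vanishes.

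Give all the algebras involved a decreasing filtration. Place $\mathfrak X$ and $\mathfrak p$ in level $-1$, and place forms of degree $q$ on $M$ in level $q-n-1$. The brackets, the morphisms and the contractions onto $\mathfrak X\oplus C^\infty(M)[n-1]$ are all filtered. Indeed, $H$ has level $0$, and each vector field is contracted at most once.

The homotopy transfer formulas preserve this filtration. So the composite equivalence has a filtered representative. Now $\wedge^n\mathfrak X$ lies in level $-n$, whereas $C^\infty(M)$ has level $-n-1$. The component therefore vanishes, and for $p=0$ the chain (B.1) represents $\Phi_{g,\mathcal A}$. ∎
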